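\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\centerline{\bf A Sharper Linear Bound for $3$-List-Coloring Graphs of Girth at least Five}
\vskip .3in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf ABSTRACT}
\medskip
\noindent
Consider a plane graph of girth at least five that is critical for extending a $3$-list-coloring from facial cycles of total length $\ell$. For one cycle, Dvo\v{r}\'ak and Kawarabayashi bounded its number of vertices by $\frac{37}{3}\ell$. For two cycles, Postle obtained $177\ell$, which Dvo\v{r}\'ak and Hu reduced to $89\ell$. We prove the bounds $\frac92\ell$ for one cycle and $\frac92\ell+O(\log\ell)$ for two. The latter holds for any fixed number of cycles on any fixed surface. The coefficient $\frac92$ cannot be replaced by anything smaller than $\frac72$.

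\section{Introduction}

Thomassen~\cite{Tho} showed that planar graphs of girth at least five can be colored from arbitrary lists of size three. Extensions of this theorem to other surfaces rest on bounding the graphs that can prevent a precoloring from extending.

\begin{definition}
A \emph{$3$-list-assignment} $L$ gives each vertex $v$ a set $L(v)$ of at least three colors. An \emph{$L$-coloring} is a proper coloring from these sets. Let $S$ be a proper subgraph of $G$. We call $G$ \emph{$S$-critical} if there is a $3$-list-assignment $L$ such that, whenever $S\subseteq H\subsetneq G$, some $L$-coloring of $S$ extends to $H$ but not to $G$.
\end{definition}

Let $G$ be an $S$-critical plane graph of girth at least five. When $S$ is a facial cycle $C$, Dvo\v{r}\'ak and Kawarabayashi~\cite{DK} proved that $|V(G)|\le\frac{37}{3}|C|$. When $S$ is the union of two facial cycles $C_1,C_2$, Postle~\cite{Pos} proved that $|V(G)|\le177(|C_1|+|C_2|)$. By the work of Postle and Thomas~\cite{PT}, this implies that $4$-list-critical graphs of girth at least five have order linear in their genus. Dvo\v{r}\'ak and Hu~\cite{DH} extended Postle's theorem to $(3a:a)$-list-coloring and lowered the constant to $89$. We improve both leading coefficients.

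\begin{theorem}\label{Disk}
Let $G$ be a $C$-critical plane graph of girth at least five, where $C$ is a facial cycle. If $V(G)\ne V(C)$, then $|V(G)|\le\frac92|C|-30$.
\end{theorem}

\begin{theorem}\label{Cylinder}
Let $C_1,C_2$ be distinct facial cycles of a plane graph $G$ of girth at least five, and let $\ell=|C_1|+|C_2|$. If $G$ is $(C_1\cup C_2)$-critical, then $|V(G)|\le\frac92\ell+O(\log\ell)$.
\end{theorem}

\subsection{More Cycles and Higher Genus}

The known bound for general surfaces is the following. Its constant is estimated in~\cite{Pos} at about $5\cdot10^6$.

\begin{theorem}[{\cite[Corollary 1.11]{Pos}}]\label{Old}
There is $c_0\ge1$ such that every $H$-critical graph $G$ of girth at least five and Euler genus at most $g$ satisfies $|V(G)|\le c_0(g+|V(H)|)$.
\end{theorem}

For precolored faces we obtain the coefficient $\frac92$ here too. Theorem~\ref{Cylinder} is the case $g=0$, $k=2$.

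\begin{theorem}\label{Surface}
There is an absolute constant $c$ with the following property. Let $G$ be a graph of girth at least five embedded in a surface of Euler genus $g$. Let $C_1,\dots,C_k$, with $k\ge1$, be distinct facial cycles of total length $\ell$. If $G$ is $(C_1\cup\dots\cup C_k)$-critical, then
$$|V(G)|\le\frac92\,\ell+c\,(g+k)\log\Big(2+\frac{\ell}{g+k}\Big).$$
\end{theorem}

The constant $c$ depends on $c_0$, so for two short cycles the bound of~\cite{DH} remains the better one. Section~\ref{Lower} gives examples with $\frac72\ell-20$ vertices. We expect $\frac72$ to be the optimal coefficient, but we have not been able to prove this.

\subsection{Outline of Proof}

We contract the precolored subgraph to a single vertex and show that the resulting graph has many edges. This is an instance of the potential method of Kostochka and Yancey~\cite{KY}; see~\cite{BCKX} for a version with variable list sizes. Our reductions color a few vertices so that some edge to an uncolored vertex imposes no constraint. That device goes back to Thomassen~\cite{Tho} and is used throughout~\cite{Pos}. From~\cite{Pos} we also take the ideas of giving weight to the edges leaving the precolored subgraph, and of coloring three-vertex paths next to it before applying a coloring theorem. The coloring theorem we apply is due to Dvo\v{r}\'ak and Kawarabayashi~\cite{DK}.

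There are two new ingredients. First, we give weight only to a \emph{marking}, a well-spaced set of edges leaving the precolored subgraph. By planarity, few marked edges are lost on passing to a subgraph. Second, we run two inductions. The first proves an inequality involving markings. The second reduces to graphs with a large marking, where that inequality is strongest.

\subsection{Outline of Paper}

Section~\ref{Canvas} introduces canvases and finds their unavoidable patterns. Section~\ref{Linear} states the general formula, Theorem~\ref{Formula}, and deduces the theorems above. Section~\ref{Proof} proves the formula. Section~\ref{Lower} contains the examples.

\section{Critical Canvases}\label{Canvas}

\begin{definition}[Canvas]
A \emph{canvas} is a connected plane multigraph $G$ with a root $s$ such that $G-s$ is simple and has girth at least five. A \emph{spoke} is a non-loop edge at $s$, and its \emph{end} is its other vertex. A vertex is \emph{spoked} if it is the end of a spoke. A \emph{piece} is a loop, or a component of $G-s$ together with its spokes. A face is \emph{inner} if it is not incident with $s$, and \emph{long} if it has length at least six.

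We let $n(G)=|V(G)|-1$ and $e(G)=|E(G)|$, and we let $\lambda(G)$ be the number of long inner faces.
\end{definition}

If $H$ is a connected subgraph containing $s$, then $G/H$ is the canvas obtained by contracting $H$ to $s$. The edges of $H$ disappear and all other edges are kept. If $Y\subseteq V(G)\setminus\{s\}$ and $G[Y\cup\{s\}]$ is connected, we write $G/Y$ for the contraction of this induced subgraph.

\begin{definition}
A canvas $G$ is \emph{critical} if, for each nonempty $Z\subseteq V(G)\setminus\{s\}$, the graph $G[Z]$ cannot be colored from some lists satisfying $|L(v)|\ge3-d_Z(v)$. Here $d_Z(v)$ counts the edges from $v$ to $V(G)\setminus Z$.

An \emph{assignment} gives each vertex $v\ne s$ a list $L(v)$ of size three and each spoke a color. Let $A(v)$ be $L(v)$ without the colors of the spokes ending at $v$. A \emph{coloring} of $G$ is an $A$-coloring of $G-s$. An \emph{obstruction} is a canvas with an assignment for which it has no coloring, while every proper subgraph containing $s$ has one.
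\end{definition}

We use the following facts without comment. In a critical canvas, all vertices other than $s$ have degree at least three. Criticality is inherited by pieces and contractions, and is preserved by adding edges. An obstruction $G$ is loopless, and $G-s$ is connected. It is also critical, because a coloring of $G-Z$ exists and does not extend. The color of each of its spokes lies in the list of the end of that spoke. By Thomassen's theorem, a minimal uncolorable subgraph has a spoke and so is an obstruction. In particular, a critical canvas with $n\ge1$ contains an obstruction for some assignment.

Let $H$ be an obstruction contained in a canvas $K$. Since $H-s$ is connected, $s$ occurs at most once on each facial walk of $H$. For each face $f$ of $H$ that contains an edge of $K$, let $K_f$ be the canvas formed by the pieces of $K/H$ that lie in $f$. The parameters $n$ and $e$ are additive over $H$ and the $K_f$. Moreover,
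\begin{equation}\label{lam}
\lambda(K)\ge\lambda(H)+\sum_f\big(\lambda(K_f)-\iota_f\big),
\end{equation}
where $\iota_f=1$ if $f$ is inner and $\iota_f=0$ otherwise.

\begin{definition}
An \emph{ear} is a subwalk $sv_0\dots v_js$ of a facial walk with all $v_i\neq s$. Its \emph{gap} is $j$. Two distinct spokes are \emph{close} if they are the first and last edges of an ear of gap at most one. A \emph{marking} is a set of spokes, no two of which are close.
\end{definition}

Ears depend only on the cyclic orders of the edges at vertices other than $s$. Hence contraction never makes two existing spokes close.

\begin{lemma}\label{Euler}
\begin{enumerate}
\item[(a)] If a canvas has one piece and $n\ge1$, then $3e-5n+\lambda+5\le\sum(3-j)$, where the sum is over the gaps $j$ of its ears.
\item[(b)] Suppose a canvas arises from a disk by contracting its boundary, a closed walk of length $m$, and all faces in the disk have length at least five. Then $3e-5n+\lambda\le m-5$.
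\end{enumerate}
\end{lemma}
\begin{proof}
The canvas has $e-n+1$ faces. In (a), summing face lengths gives $2e\ge5(e-n+1)+\lambda+\sum(j-3)$. In (b), summing them before the contraction gives $2e+m\ge5(e-n+1)+\lambda$.
\end{proof}

\subsection{Unavoidable Patterns}

We need the following special case of~\cite[Theorem 6]{DK}.

\begin{theorem}[Dvo\v{r}\'ak and Kawarabayashi]\label{DKthm}
Let $J$ be a plane graph of girth at least five, and let $P$ be a possibly empty path with at most three vertices, all on the outer face. Let each vertex not in $P$ have a list of size two or three, with all lists of size two on the outer face. Call a vertex $v$ \emph{bad} if there is a path $vv_1v_2$ or $vv_1v_2v_3v_4$ in which the $v_i$ have lists of sizes $2,2$ or $2,3,2,2$, respectively. Suppose that no vertex with a list of size two is bad and that, if $|V(P)|=3$, some end of $P$ is not bad. Then every proper coloring of $P$ extends to a coloring of $J$ from the lists.
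\end{theorem}

Call each of the sequences $(0)$, $(1,1)$ and $(1,2,1)$ a \emph{pattern}.

\begin{lemma}\label{Pattern}
Let $G$ be a critical canvas with one piece and $n(G)\ge1$, and let $E$ be an ear of $G$. Then some consecutive ears, all different from $E$, have gaps forming a pattern.
\end{lemma}
\begin{proof}
Assume otherwise. Then $n(G)\ge2$, since a single vertex would have three spokes. Let $p$ be the end of the first spoke of $E$. Choose a block $B$ of $G-s$ and a vertex $q\in V(B)$ such that $B-q$ contains neither $p$ nor a cut vertex of $G-s$. Regard the face of $B$ containing $s$ as the outer face; it is incident with $q$.

A vertex of $B-q$ with two spokes would give an ear of gap $0$ other than $E$. So every vertex of $B-q$ has at most one spoke and has degree at least two in $B$. Thus $B$ is bounded by a cycle $C$. Call a path \emph{dense} if it consists of three spoked vertices, or of five vertices of which all but the middle one are spoked. By assumption, $C-q$ contains no dense path.

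Consider the following pairs $(P,J)$. One is $P=q$, $J=B$. In the others, $P$ is a chord of $C$, or a path $azb$ in $B$ with $z\notin V(C)$ and with $a,b\ne q$ spoked. The graph $J$ is then the part of $B$ bounded by $P$ and an arc of $C$ that does not have $q$ as an internal vertex. Choose a pair with $J$ minimal.

By minimality, a dense path in $J-q$ that uses no edge of $P$ would lie in $C$. So there is no such path. Therefore Theorem~\ref{DKthm} applies to $J$ and $P$ when the spoked vertices get lists of size two; if $P=azb$, then $a$ is not bad.

Let $Z=V(J)\setminus V(P)$, and take any lists of sizes $3-d_Z(v)$ on $Z$. Give the vertices of $P$ distinct new colors, and add each such color to the lists of the neighbors of its vertex. Theorem~\ref{DKthm} now colors $G[Z]$ from the given lists, contrary to criticality.
\end{proof}

\section{The Linear Bound}\label{Linear}

\subsection{A General Formula}

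For a canvas $G$, let
$$\Phi(G)=8e(G)-14n(G)+\lambda(G),\qquad \Theta(G)=21e(G)-37n(G)+2\lambda(G).$$
Both quantities are additive over pieces. A loop has $\Phi=8$ and $\Theta=21$.

\begin{theorem}\label{Formula}
If $G$ is a critical canvas with $b$ pieces and $M$ is a marking of $G$, then $\Phi(G)-|M|\ge8b$.
\end{theorem}

We prove this in Section~\ref{Proof}. The second induction removes the marking from the statement.

\begin{theorem}\label{Second}
If $G$ is a critical canvas with $n(G)\ge1$, then $\Theta(G)\ge25$.
\end{theorem}
\begin{proof}
Let $G$ be a counterexample with fewest edges. It has one piece. If a critical canvas $K$ with $e(K)\le e(G)$ properly contains an obstruction, then minimality and \eqref{lam} give
\begin{equation}\label{44}
\Theta(K)\ge25+(21-2)=44.
\end{equation}
So $G$ is itself an obstruction. We have $n(G)\ge2$, since $3\cdot21-37>25$. No vertex $v$ has two spokes, as otherwise $\Theta(G)\ge5+\Theta(G/\{v\})$. Thus $G-s$ has minimum degree at least two, and any five consecutive vertices on one of its facial walks are distinct.

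Suppose $G$ has a connected subgraph $H\ni s$ with $n(H)=5$ and $e(H)=9$, in which some vertex other than $s$ has degree two. Then $H\ne G$ and $\Theta(G)\ge4+\Theta(G/H)\ge25$, a contradiction. Hence $G-s$ has no path of five spoked vertices, and no $5$-cycle with four spoked vertices.

Suppose that four consecutive ears have gaps $1,1,1,2$, and let $p_1p_2p_3p_4vp$ be the corresponding walk. By the previous paragraph, $Y=\{p_1,\dots,p_4,v\}$ induces a path and $v$ is not spoked. Color $v$ with a color not in $A(p)$, and then color $p_4,\dots,p_1$. Give each edge leaving $Y$ the color of its end in $Y$. Then $G/Y$ has no coloring even after the spoke $vp$ is deleted. By \eqref{44}, $\Theta(G)\ge8\cdot21-5\cdot37+44=27$, a contradiction.

Split the cyclic sequence of spokes at the ears of gap at least two. Each resulting group has $r\le4$ spokes and is followed by a gap $j\ge2$, with $j\ge3$ if $r=4$. Its contribution to the sum in Lemma~\ref{Euler}(a) is therefore
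$$2(r-1)+3-j\le3\lceil r/2\rceil.$$
Taking alternate spokes of each group gives a marking $M$ with $3|M|\ge3e-5n+\lambda+5$. By Theorem~\ref{Formula},
$$24e-42n+3\lambda\ge24+3|M|\ge29+3e-5n+\lambda.$$
Thus $\Theta(G)\ge29$, a contradiction.
\end{proof}

\subsection{Deriving the Main Theorems}

\begin{corollary}\label{Face}
Let $G$ be an embedded $S$-critical graph of girth at least five, where $S$ is a union of cycles. Let $S\subseteq H\subseteq G$, and let $\Delta$ be a face of $H$ that is an open disk with boundary walk of length $m$. If $\Delta$ contains $n\ge1$ vertices of $G$, then $n\le\frac72m-30$.
\end{corollary}
\begin{proof}
Contract the boundary of $\Delta$ to a root. For every nonempty set $Z$ of vertices in $\Delta$, some coloring of $G-Z$ does not extend to $G$. So the resulting plane graph is connected, by Thomassen's theorem, and is a critical canvas. Lemma~\ref{Euler}(b) and Theorem~\ref{Second} give $7(m-5)\ge21e-35n+7\lambda\ge2n+25$.
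\end{proof}

Theorem~\ref{Disk} is the case $H=S=C$.

\begin{proof}[Proof of Theorem~\ref{Surface}]
Let $S=C_1\cup\dots\cup C_k$, and let $U_i$ be the set of vertices at distance at least $i$ from $S$, possibly infinite. If $U_{i+1}\neq\emptyset$, then $G[U_i]$ is $G[U_i\setminus U_{i+1}]$-critical by~\cite[Lemma 2.2]{Pos}. Theorem~\ref{Old} therefore gives
$$|U_0|\le c_0(g+\ell)\quad\text{and}\quad|U_i|\le c_0(g+|U_i|-|U_{i+1}|).$$
So $|U_{i+1}|\le(1-\frac1{2c_0})|U_i|$ as long as $|U_i|\ge2c_0(g+k)$. Hence $|U_d|\le2c_0(g+k)$ for some positive $d=O(\log(2+\ell/(g+k)))$.

The components of $G$ disjoint from $S$ lie in $U_d$, and we may discard them. Embed each remaining component cellularly by capping its facial walks with disks. The Euler genera of these embeddings sum to at most $g$.

Take a spanning forest of $S$ together with a breadth-first search forest rooted at $V(S)$. Adding fewer than $k$ edges gives a spanning tree of each component. Adding at most $g$ further edges gives, in each component, a subgraph with a single face, which is a disk. (Take the edges in neither the tree nor a spanning tree of the dual that avoids it.) Let $H$ consist of $S$, these at most $g+k$ edges, and the search paths from their ends to $S$. We have only deleted pendant trees and added edges, so all faces of $H$ are disks.

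Each search path has at most $d$ vertices outside $U_d$. Thus $H$ has $O((g+k)d)$ vertices and edges outside $S$. Its faces other than those bounded by $C_1,\dots,C_k$ have total length $2|E(H)|-\ell\le\ell+O((g+k)d)$. Applying Corollary~\ref{Face} to each of them gives $|V(G)|\le\ell+\frac72\ell+O((g+k)d)$.
\end{proof}

\section{Proof of Theorem~\ref{Formula}}\label{Proof}

Let $G$ be a counterexample with fewest edges, and let $M$ be a largest marking of $G$. By additivity, $G$ has one piece, $n(G)\ge1$ and $\Phi(G)-|M|\le7$. Call a canvas \emph{small} if it is critical and has at most $e(G)$ edges.

\subsection{Reductions}

\begin{claim}\label{Two}
Let $K$ be a small loopless canvas with a marking $M'$ and two spokes $a,a'$ that have the same end $v$. If $n(K)=1$, then $\Phi(K)-|M'|\ge9$. Otherwise, $\Phi(K)-|M'|\ge10-|M'\cap\{a,a'\}|$.
\end{claim}
\begin{proof}
Let $v$ have $k$ spokes. If $n(K)=1$, then $k\ge3$ and $\Phi(K)-|M'|\ge8k-14-\lfloor k/2\rfloor\ge9$. Otherwise, apply minimality to $K/\{v\}$. The contraction decreases $\Phi$ by at least $8k-14$ and destroys at most $k-2+|M'\cap\{a,a'\}|$ marked spokes.
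\end{proof}

\begin{claim}\label{Split}
Let $K$ be a small canvas that properly contains an obstruction $H$. Let $D$ be a set of spokes not in $H$, and let $M'$ be a marking of $K-D$. For each face $f$ of $H$ containing an edge of $K$, let $M_f=M'\cap E(K_f)$. Let $\epsilon_f=1$ if $f$ is inner or is bounded by an ear of gap at most one with both spokes in $M'$, and let $\epsilon_f=0$ otherwise. Put $\tau_f=\Phi(K_f)-|M_f|-\epsilon_f$. Then
$$\Phi(K)-|M'|\ge8+\sum_f\tau_f,$$
and each $\tau_f$ is at least $6$. If $f$ contains a spoke $a\in D$, then $\tau_f\ge7$. If in addition $\epsilon_f=0$, or the end of $a$ lies in $H$, or the end of $a$ has a second spoke in $K_f$, then $\tau_f\ge8$.
\end{claim}
\begin{proof}
Two marked spokes that are close in $H$ bound a face of $H$ containing an edge of $K$. Discard one marked spoke for each such face to obtain a marking of $H$. The displayed inequality follows from \eqref{lam} and minimality applied to $H$.

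The non-loop edges of $M_f$ form a marking of $K_f$. So each piece of $K_f$ contributes at least $8$ to $\Phi(K_f)-|M_f|$, except that a loop in $M_f$ contributes $7$. This gives $\tau_f\ge6$, and $\tau_f\ge13$ if $K_f$ has at least two pieces.

Suppose $K_f$ has one piece and contains $a\in D$. Then $\tau_f\ge8-\epsilon_f$. If the end of $a$ lies in $H$, then $f$ is a face of $K-D$ incident with $s$, so $\epsilon_f=0$. If that end has a second spoke in $K_f$, then Claim~\ref{Two} gives $\tau_f\ge9-\epsilon_f$.
\end{proof}

By Claim~\ref{Split}, $G$ is an obstruction; we fix its assignment. By Claim~\ref{Two}, no vertex of $G$ has two spokes. So $|A(v)|=2$ if $v$ is spoked, and $|A(v)|=3$ otherwise.

Let $Y$ be a nonempty proper subset of $V(G)\setminus\{s\}$ with $G[Y\cup\{s\}]$ connected. The edges of $G-s$ leaving $Y$ become spokes of $G/Y$. We call these spokes \emph{new} and the others \emph{old}. Let $M_Y$ be the set of spokes of $M$ ending in $Y$, and put
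\begin{align*}
\sigma(Y)&=\Phi(G)-\Phi(G/Y)-|M_Y|\\
&=8|E(G[Y\cup\{s\}])|-14|Y|-|M_Y|+\#\{\text{long inner faces meeting }Y\}.
\end{align*}
A set $D$ of new spokes is \emph{removable} if the other new spokes can be given colors so that every coloring of $G/Y-D$ extends to $G$. A set $N$ of new spokes outside $D$ is \emph{admissible} if $(M\setminus M_Y)\cup N$ is a marking of $G/Y-D$.

\begin{claim}\label{Red}
Let $D$ be removable and let $N$ be admissible.
\begin{enumerate}
\item[(a)] Suppose $D=\emptyset$. Then $\sigma(Y)+|N|\le-1$, and $\sigma(Y)+|N|\le-9$ if $G/Y$ has at least two pieces. If $\sigma(Y)+|N|\ge-6$, then $G/Y$ is an obstruction whenever the new spokes take their colors from an $A$-coloring of $G[Y]$.
\item[(b)] If $D=\{a\}$, then $\sigma(Y)+|N|\le-8$.
\item[(c)] If $D=\{a\}$ and the end of $a$ has a second spoke in $G/Y$, then $\sigma(Y)+|N|\le-9$.
\item[(d)] Suppose $D=\{a\}$, and $a$ belongs to a set $J$ of new spokes that are consecutive around $s$. Suppose that $G/Y-J$ has a coloring, and that each spoke of $J\cap N$ ends at a neighbor of the end of $a$. Then $\sigma(Y)+|N|\le-9$.
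\end{enumerate}
\end{claim}
\begin{proof}
Let $K=G/Y$ and $M'=(M\setminus M_Y)\cup N$. Then
\begin{equation}\label{score}
7\ge\Phi(G)-|M|=\sigma(Y)+|N|+\Phi(K)-|M'|.
\end{equation}
The first two assertions of (a) follow by minimality. The graph $K-D$ has no coloring, so it contains an obstruction $H$. The rest of (a), and also (b) and (c), follow from Claim~\ref{Split}.

In (d), $H$ contains a spoke of $J$. Hence the face $f$ of $H$ containing $a$ has a spoke of $J$ on its boundary. If $\epsilon_f=1$, this spoke is in $N$, so the end of $a$ has a neighbor in $H-s$. That end then lies in $H$ or has a second spoke in $K_f$. In every case $\tau_f\ge8$.
\end{proof}

Unless stated otherwise, we use (d) with $J$ the set of all new spokes. Then $G/Y-J$ is a proper subgraph of $G$, so it has a coloring.

\subsection{The Outer Cycle}

\begin{claim}
The graph $G-s$ is $2$-connected.
\end{claim}
\begin{proof}
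It is connected and has minimum degree at least two. Suppose $G-s=K_1\cup K_2$, where $K_1,K_2$ are proper subgraphs meeting in a single vertex $x$. Each component of $G-s-x$ contains a spoked vertex, since otherwise Theorem~\ref{DKthm} with $P=x$ would extend a coloring of the rest.

Since $G$ is an obstruction, $A(x)$ can be partitioned into nonempty sets $A_1,A_2$ such that no $A$-coloring of $K_i$ gives $x$ a color in $A_i$. Let $G_i$ consist of $K_i$, the spokes ending in $K_i-x$, and one spoke ending at $x$ for each color in $L(x)\setminus A_i$. These last spokes can be drawn along a path through $K_{3-i}$.

The canvas $G_i$ has fewer edges than $G$. It is also critical: a set $Z\not\ni x$ behaves as in $G$, and for $Z\ni x$ a coloring of $G_i-Z$ exists and does not extend. The inner faces of $G_i$ are inner faces of $G$. The set $M_i$ of spokes of $M$ ending in $K_i-x$ is a marking of $G_i$.

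We have $e(G_1)+e(G_2)=e(G)+3$ and $n(G_1)+n(G_2)=n(G)+1$. Hence $\Phi(G)\ge\Phi(G_1)+\Phi(G_2)-10$. Now $\Phi(G_i)-|M_i|\ge8$, and by Claim~\ref{Two} this is at least $10$ if $|A_i|=1$. So $\Phi(G)-|M|\ge8+10-10$ if $x$ is not spoked, and $\Phi(G)-|M|\ge10+10-10-1$ if it is. Both are contradictions.
\end{proof}

Let $C$ be the cycle bounding the face of $G-s$ that contains $s$. Call the edges of $G-s$ not in $C$ \emph{inner}. Every vertex of $C$ that is not spoked is incident with an inner edge. The \emph{inside} of a cycle of $G-s$ is the side not containing $s$. If a cycle contains a subpath $Q$ of $C$, then all inner edges at internal vertices of $Q$ lie inside the cycle.

\begin{claim}\label{Short}
A cycle of $G-s$ of length at most seven has nothing inside it. A cycle of length eight has at most a chord inside it.
\end{claim}
\begin{proof}
Suppose a cycle of length $m$ has an edge inside. Contracting the cycle turns its inside into a critical canvas with fewer edges than $G$. So $8e-14n+\lambda\ge8$, while $3e-5n+\lambda\le m-5$ by Lemma~\ref{Euler}(b). Eliminating $e$ gives $2n\le8(m-8)$. Thus $m\ge8$, and if $m=8$, then $n=0$ and $e=1$.
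\end{proof}

\begin{claim}\label{Chord}
No chord of $C$ has two spoked ends, some vertex of $C$ is not spoked, and $|C|\ge8$.
\end{claim}
\begin{proof}
If $Y$ is the set of ends of such a chord, then $\sigma(Y)\ge-6$ and $G/Y$ has at least two pieces. This contradicts Claim~\ref{Red}(a).

Suppose all vertices of $C$ are spoked. Note that $2|C|-\lfloor|C|/2\rfloor\ge8$. This number is a lower bound on $\Phi(G)-|M|$ if $G-s=C$, and on $\sigma(V(C))$ otherwise. Both are impossible. So some vertex of $C$ is not spoked. It has an inner edge, and hence $|C|\ge8$ by Claim~\ref{Short}.
\end{proof}

Admissibility of the sets $N$ below follows from three observations.
\begin{itemize}
\item Close spokes have equal or adjacent ends. So by Claim~\ref{Chord}, two spokes of $M$ never become close. By the girth, two new spokes that leave $Y$ from equal or adjacent vertices are never close.
\item An ear of $G/Y$ that begins with an old spoke runs along $C$. So a new spoke is close to an old one in $G/Y$ only if it is an edge of $C$ and its end is spoked or is followed on $C$ by a spoked vertex outside $Y$.
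\item Deleting a spoke $a$ merges two ears and adds their gaps. This can make a new spoke $a'$ close to an old one only if $a$ is an edge of $C$, and then only in two ways. Either the end of $a$ is spoked in $G$ and $a'$ is close to $a$, or $a$ and $a'$ have the same end and it is followed on $C$ by a spoked vertex outside $Y$.
\end{itemize}
We comment on admissibility only when these observations do not settle it at once.

\subsection{Runs}

A \emph{run} is a maximal subpath of $C$ whose vertices are all spoked. An \emph{$r$-run} is a run with $r$ vertices. A run is \emph{thin} if no inner edge is incident with it. We may assume that $M$ consists of $\lceil r/2\rceil$ alternate spokes from each $r$-run. We identify paths and faces with their vertex sets when convenient. An $r$-run $R$ has $\sigma(R)\ge\sigma_r:=2r-8-\lceil r/2\rceil$, where
$$\sigma_1=-7,\quad\sigma_2=-5,\quad\sigma_3=-4,\quad\sigma_4=-2,\quad\sigma_5=-1,\quad\sigma_r>0\text{ for }r\ge6.$$
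So $r\le5$ by Claim~\ref{Red}(a). Two runs are \emph{linked} if they are separated on $C$ by a single vertex. Since $|C|\ge8$, no run is linked to itself.

Let $r_1r_2r_3$ be a $3$-run, in either direction, and let $xr_1r_2r_3y$ be a subpath of $C$. An inner face bounded by a $5$-cycle $xr_1r_2r_3u$ with $u\ne y$ is called \emph{rich}.

\begin{claim}\label{Off}
If $F=xr_1r_2r_3u$ is rich, then $u\notin V(C)$.
\end{claim}
\begin{proof}
We have $\sigma(F)\ge64-70-2=-8$; a spoke at $u$ would only increase this. Suppose $u\in V(C)$. As $x$ has an inner edge, $xu$ is a chord of $C$. It separates $y$ from the neighbor of $x$ on $C$ other than $r_1$. So $G/F$ has at least two pieces, contrary to Claim~\ref{Red}(a).
\end{proof}

\begin{claim}\label{Link}
Two linked runs have at most three vertices in total.
\end{claim}
\begin{proof}
Let an $r$-run $R$ and an $r'$-run $R'$ be separated by $v$, where $r\ge r'$ and $r+r'\ge4$. Let $p\in R$ and $p'\in R'$ be the neighbors of $v$ on $C$. Since $|A(p)|=|A(p')|=2$ and $|L(v)|=3$, we can color $p$ and $p'$ so that together they use at most one color of $L(v)$. This coloring extends along both runs.

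Thus, for $Y=R\cup R'$, the edge $p'v$ is removable and $\{pv\}$ is admissible. Claim~\ref{Red}(c) gives $\sigma_r+\sigma_{r'}+1\le-9$. Hence $(r,r')$ is $(2,2)$ or $(3,1)$.

Suppose $(r,r')=(2,2)$. If an inner edge leaves $R\cup R'$, then by the girth its end is neither equal nor adjacent to $v$. Adding it to $\{pv\}$ contradicts Claim~\ref{Red}(c). So both runs are thin. Let $Y=R\cup\{v\}\cup R'$, so that $\sigma(Y)\ge-8$. The edge of $C$ leaving $Y$ from $R'$ is removable: give $v$ a color not in $A(p')$, then color $R$, and leave $R'$ to be colored last, ending with $p'$. Let $N$ consist of one inner edge at $v$; by the girth, its end differs from that of the removed edge. This contradicts Claim~\ref{Red}(b).

So $(r,r')=(3,1)$. Write $R=r_1r_2r_3$ with $r_3=p$. Let $Y=R\cup\{v\}$, so that $\sigma(Y)\ge-10$. The edge $vp'$ is removable: give $v$ a color not in $A(p')$ and then color $R$. No inner edge leaving $Y$ is close to $vp'$. Indeed, otherwise we would violate the girth, or obtain a cycle of length at most six through $r_3vp'$, contrary to Claim~\ref{Short}. By Claim~\ref{Red}(c), $\sigma(Y)+|N|\le-9$ for every set $N$ of pairwise non-close inner edges leaving $Y$.

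As $v$ has an inner edge, it follows that it has exactly one, say $vz$, that $r_3$ has none, and that no long inner face meets $Y$. So the inner face $f$ containing $r_2r_3vz$ has length five.

Suppose $f=r_1r_2r_3vz$. Then $z$ is not spoked, as it is either next to $R$ on $C$ or, by Claim~\ref{Off}, not on $C$. We may add $z$ to $Y$ and color it after $R$. Then $\sigma(Y)\ge-8$, contrary to Claim~\ref{Red}(c).

So $f=ur_2r_3vz$, where $r_2u$ is an inner edge. Let $Y=R\cup\{v,p'\}$, so that $\sigma(Y)\ge-9$. The coloring from the first paragraph leaves two colors for $v$, so $vz$ is removable. Since $u$ is adjacent to $z$, the set $N=\{r_2u\}$ contradicts Claim~\ref{Red}(d).
\end{proof}

\begin{claim}\label{Len}
Every run has at most three vertices. The inner face containing a thin $3$-run has length at least seven.
\end{claim}
\begin{proof}
Let $R=r_1\dots r_k$ be a run with $k\ge3$, and let $xRy$ be a subpath of $C$. By Claim~\ref{Link}, $R$ is not linked to any run. So $\{r_1x\}$ is admissible for $Y=R$, and Claim~\ref{Red}(a) gives $\sigma(R)\le-2$. Thus $k\le4$.

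Suppose $k=4$. Then no long inner face meets $R$, so $x$ and $y$ are nonadjacent by Claim~\ref{Short}. Now $N=\{r_1x,r_4y\}$ contradicts Claim~\ref{Red}(a).

Let $k=3$, let $R$ be thin, and let $f$ be the inner face containing $xRy$. For $Y=R\cup\{x\}$ we have $\sigma(Y)\ge-10$. The edge $r_3y$ is removable: give $x$ a color not in $A(r_1)$, and color $r_3,r_2,r_1$ last. If $f=xRyu$ has length six, then $\sigma(Y)\ge-9$, and $N=\{xu\}$ contradicts Claim~\ref{Red}(d).

Suppose $f$ has length five, so that $xy$ is an inner edge. If $x$ has a second inner edge, these two edges form a set $N$ contradicting Claim~\ref{Red}(c). By symmetry, both $x$ and $y$ have degree three. Add $y$ to $Y$, so that $\sigma(Y)\ge-8$. The edge leaving $Y$ from $y$ is removable, since $y,r_3,r_2,r_1$ can be colored last. This contradicts Claim~\ref{Red}(d) with $N=\emptyset$.
\end{proof}

\subsection{Rich Faces}

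In this subsection, $F=xr_1r_2r_3u$ is a rich face, and $y,r_3,r_2,r_1,x,x_1,x_2,\dots$ are consecutive on $C$. By Claim~\ref{Link}, $x_1$ is not spoked. Let $\partial F$ be the set of edges of $G-s$ leaving $F$. They leave from $x$, $u$ and $r_3$, at least one from each. Recall that $\sigma(F)\ge-8$.

If a cycle of $G-s$ other than $F$ contains $r_3ux$, then it avoids $r_1$, so the remaining edges at $u$ lie inside it. A cycle containing $xx_1x_2$ has an edge at $x_1$ inside it. Hence Claim~\ref{Short} and the girth give the following.
\begin{enumerate}
\item[(F1)] The ends outside $F$ of the edges in $\partial F$ are distinct and pairwise nonadjacent. The distance from $x_1$ to $y$ in $G-s-F$ is at least four.
\item[(F2)] The vertices $x_2,x_3,x_4$ lie outside $F$ and have no neighbors in $F$.
\end{enumerate}

\begin{claim}\label{Four}
$|\partial F|\ge4$.
\end{claim}
\begin{proof}
Otherwise $\partial F=\{xx_1,uu',r_3y\}$ for some $u'$. We first determine the lists on $F$. If some $A$-coloring of the path $xr_1r_2r_3$ left two colors for $u$, then $uu'$ would be removable for $Y=F$. With $N=\{r_3y\}$ this contradicts Claim~\ref{Red}(b). So every such coloring gives $x$ and $r_3$ distinct colors of $L(u)$.

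Any color of $x$ or of $r_3$ extends along the path. We may therefore assume $L(x)=L(u)=\{1,2,3\}$ and $A(r_3)=\{1,2\}$. No coloring gives both $x$ and $r_3$ the color $1$, and the same holds for the color $2$. This forces $A(r_1)=A(r_2)=\{1,2\}$.

Obtain $G^*$ from $G-F$ by adding an edge $x_1y$, drawn along $x_1xur_3y$, and a spoke $sx_1$ of color $3$, drawn along $sr_1xx_1$. By (F1), $G^*-s$ has girth at least five. Every coloring $\phi$ of $G^*$ extends to $G$, as follows.
\begin{itemize}
\item If $\phi(u')=3$, give $x$ the color $3$, choose $\alpha\in\{1,2\}\setminus\{\phi(y)\}$, and give $u$ the color $3-\alpha$.
\item Otherwise, give $u$ the color $3$. As $\phi(x_1)\ne\phi(y)$, there is $\alpha\in\{1,2\}\setminus\{\phi(y)\}$ with $3-\alpha\ne\phi(x_1)$. Give $x$ the color $3-\alpha$.
\end{itemize}
In both cases, color $r_1,r_2,r_3$ with $\alpha,3-\alpha,\alpha$.

So $G^*$ contains an obstruction. It uses one of the two added edges, and hence contains $x_1$. Add the spoke $sx_1$ to it, and add the edge $x_1y$ if it contains $y$. Call the resulting critical canvas $H^*$. Let $H\subseteq G$ be obtained from $H^*$ by replacing these added edges with $F$, the three spokes ending in $F$, the edge $xx_1$ and, if $y\in V(H^*)$, the edge $r_3y$. Then $H$ has eight more edges and five more vertices than $H^*$, and two more spokes of $M$.

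The pieces of $G/H$ lie in faces $f$ of $H^*$. Define $K_f$, $M_f$, $\epsilon_f$ and $\tau_f$ for these faces as in Claim~\ref{Split}. Every other face of $H^*$ is a face of $G$ or is incident with the unmarked spoke $sx_1$. The proof of Claim~\ref{Split} therefore gives $\tau_f\ge6$ and
$$\Phi(G)-|M|\ge(64-70-2)+8+\sum_f\tau_f=\sum_f\tau_f.$$
Let $a=uu'$ if $y\in V(H^*)$, and let $a=r_3y$ otherwise. Let $f$ be the face containing $a$. If $K_f$ has at least two pieces, then $\tau_f\ge13$. If it has one piece and $a$ is not a loop, then $M_f\cup\{a\}$ is a marking of $K_f$, by the second observation on admissibility and Claim~\ref{Link}. So $\tau_f\ge8$.

Finally, suppose $K_f$ is the single loop $uu'$. Then $f$ arises from the two inner faces $f_1,f_2$ of $G$ at $uu'$, and it has length $|f_1|+|f_2|-5$. If $f$ is long, then so is $f_1$ or $f_2$, and that face has not yet been counted in $\lambda(G)$. So $\epsilon_f$ need not be subtracted. In every case $\Phi(G)-|M|\ge8$, a contradiction.
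\end{proof}

Let $N_F=\partial F\setminus\{xx_1\}$. This set is admissible for $Y=F$, and $\sigma(F)+|N_F|\ge-5$. By Claim~\ref{Red}(a),
\begin{enumerate}
\item[(F3)] $G/F$ is an obstruction for every $A$-coloring of $F$.
\end{enumerate}
Every color of $x$ extends to $F$, by coloring $r_1,r_2,r_3,u$ in this order. So (F3) implies that $L(x)=L(x_1)$.

\begin{claim}\label{Near}
The vertex $x_2$ does not lie in a run with two or more vertices.
\end{claim}
\begin{proof}
Suppose it lies in such a run $R'$, and let $Y=F\cup R'$. By (F2), no edge joins $F$ to $R'$. The edge $x_2x_1$ is removable: color $R'$, and give $x$ the color of $x_2$ if that color is in $L(x_1)$. The set $\partial F$ is admissible by (F1). Claims~\ref{Red}(c) and~\ref{Four} give $-8+\sigma_{|R'|}+4\le-9$, so $R'=x_2x_3$.

Suppose an inner edge leaves $R'$, with end $z$. By the girth, $z$ is neither equal nor adjacent to $x_1$. Suppose $z$ is equal or adjacent to the end of an edge in $N_F$. Then there is a cycle through $xx_1x_2$ that has length at most seven, or has length eight and also contains $r_3ux$. Both contradict Claim~\ref{Short}; in the second case the cycle has edges inside it at $u$ and at $x_1$, which are nonadjacent. So this inner edge can be added to the admissible set $\partial F$, contrary to Claim~\ref{Red}(c).

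Thus $R'$ is thin. Let $Y=F\cup\{x_1,x_2,x_3\}$, so that $\sigma(Y)\ge8\cdot13-14\cdot8-3=-11$. The edge $x_3x_4$ is removable: give $x_1$ a color not in $A(x_2)$, then color $F$, and color $x_3,x_2$ last. The set $N_F$ is admissible by (F1) and (F2). Let $J$ consist of $x_3x_4$ and the inner edges at $x_1$. Then $G/Y-J$ is a proper subgraph of $G/F$, so it has a coloring by (F3). As $J\cap N_F=\emptyset$, this contradicts Claim~\ref{Red}(d).
\end{proof}

\begin{claim}\label{Far}
If $x_3x_4x_5$ is a $3$-run, then no rich face contains the path $x_2x_3x_4x_5$.
\end{claim}
\begin{proof}
Suppose $F'=x_2x_3x_4x_5w$ is rich. By (F2), $F'$ is disjoint from $F$. Let $Y=F\cup\{x_2,x_3,x_4\}$, so that $\sigma(Y)\ge-8+(32-42-1)=-19$. The set $D=\{x_2x_1,x_4x_5\}$ is removable. To see this, give $x_2$ a color not in $A(x_3)$, give $x$ the same color if it is in $L(x_1)$, color the rest of $F$, and color $x_4,x_3$ last. The set $N_F$ is admissible, since the merged ear starting with $sx_5$ ends with the unmarked spoke $x_2w$.

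Let $H$ be an obstruction in $G/Y-D$. By (F3), $H$ contains a spoke that leaves $Y$ from $x_2$. It also contains a spoke that does not: otherwise its spoked vertices would be pairwise nonadjacent, and Theorem~\ref{DKthm} would color it. Around $s$, the two spokes of $D$ separate the inner edges at $x_2$ from all other spokes. So they lie in different faces of $H$.

Both $x_1$ and $x_5$ have a second spoke in $G/Y$. By Claim~\ref{Split}, each of these two faces has $\tau_f\ge8$. Now \eqref{score} gives $7\ge-19+3+24$, a contradiction.
\end{proof}

\subsection{Contracting the $3$-Runs}

Let $Y$ be the union of all $3$-runs, and let $K=G/Y$. Then $K$ is a loopless critical canvas with $n(K)\ge1$. We give a \emph{value} to each angle at $s$ between consecutive spokes of $K$. There are two kinds of angle.
\begin{itemize}
\item An \emph{outer angle} comes from two successive spoked vertices of $C$ that are not in the same $3$-run. Its value is the length of the arc of $C$ between them, minus the number of them that lie in $Y$.
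\item An \emph{inner angle} comes from an inner face $f$ of $G$ and a maximal subpath of $f$ within a $3$-run. If this subpath has $k$ edges, the value is $|f|-2-k$.
\end{itemize}
If a face of $K$ has only one angle at $s$, then its boundary is an ear whose gap is the value of that angle. By Claim~\ref{Link}, all values are positive. We show that no consecutive values form a pattern. By Claim~\ref{Len}, an angle of value $1$ is of one of three types.

The first type is an inner angle from a face of length five that contains a whole $3$-run. If an adjacent angle is inner, it has $k=0$ and so has value at least $3$. If an adjacent angle is outer, then the face is rich by Claim~\ref{Len}, and we use the notation of the previous subsection. That outer angle has value at least $3$, with two exceptions, in each of which it has value $2$.
\begin{itemize}
\item The vertex $x_2$ is spoked. Then it is a $1$-run by Claim~\ref{Near}, and the next value is at least $2$ by Claim~\ref{Link}.
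\item The path $x_3x_4x_5$ is a $3$-run. Then the next value is at least $2$ by Claims~\ref{Len} and~\ref{Far}.
\end{itemize}
So no angle of the first type is part of a pattern.

The second type is an outer angle between two $3$-runs. Both adjacent angles are inner. If it were part of a pattern, then by the previous case an inner angle of value $2$ would lie between two outer angles. This means that a thin $3$-run lies on a face of length six, contrary to Claim~\ref{Len}.

The third type is the outer angle within a $2$-run. A pattern in which both values $1$ are of this type requires two linked $2$-runs, contrary to Claim~\ref{Link}.

By planarity, $K$ has a piece whose spokes are consecutive around $s$. All ears of this piece, with at most one exception, bound faces of $K$ that have only one angle at $s$. Their gaps are therefore consecutive values and contain no pattern. This contradicts Lemma~\ref{Pattern} and proves Theorem~\ref{Formula}. \qed

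\section{A Lower Bound}\label{Lower}

The examples are built from Gallai trees, the classical obstructions to coloring from lists whose sizes equal the degrees.

\begin{proposition}
For every even $\ell\ge10$, there is a $C$-critical plane graph of girth five with outer cycle $C$ of length $\ell$ and with $\frac72\ell-20$ vertices.
\end{proposition}
\begin{proof}
Write $\ell=2k+8$. Let $T$ consist of $5$-cycles $a_ib_ic_id_ie_i$ for $1\le i\le k$ and edges $c_ia_{i+1}$ for $1\le i<k$. Draw $T$ so that its vertices of degree two appear on the outer face in the cyclic order
$$a_1,b_1,b_2,\dots,b_k,c_k,d_k,e_k,\dots,d_1,e_1.$$
Exactly $k+4$ consecutive pairs in this order are adjacent. The other pairs are at distance three.

Surround $T$ by a cycle $C$ of length $2(k+4)$, and join each vertex of degree two to one vertex of $C$. Consecutive vertices at distance three get the same neighbor on $C$, and adjacent ones get neighbors two apart on $C$. The result is a plane graph of girth five with $7k+8=\frac72\ell-20$ vertices.

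Give the list $\{4,5,6\}$ to the vertices of $C$, the list $\{1,2,4\}$ to the vertices of degree two in $T$, and the list $\{1,2,3\}$ to the others. Color $C$ alternately with $4$ and $5$, using $4$ on the neighbors of $T$. An extension would need the color $3$ on each of the $k$ cycles of $T$. But this color is available only at the ends of $k-1$ disjoint edges, so there is no extension.

Now delete any edge not in $C$. Every vertex of $T$ has at least as many available colors as uncolored neighbors, and each uncolored component has a vertex with more. So the coloring extends greedily, and the graph is $C$-critical.
\end{proof}

Adding disjoint precolored $5$-cycles inside a face shows that the coefficient of $\ell$ in Theorems~\ref{Cylinder} and~\ref{Surface} cannot be less than $\frac72$ either.

\end{document}
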